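\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\osp}{\mathcal O^{\mathrm{sp}}}
\newcommand{\cS}{\mathscr S}
\newcommand{\bM}{\mathbf M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ve}{\varepsilon}

\title{Spaltenstein varieties along special pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spaltenstein varieties of orthogonal and symplectic groups need not be pure dimensional. We show that purity is restored, for every nilpotent element and every parabolic subgroup, once nilpotent orbits are replaced by Lusztig's special pieces: a special piece meets a parabolic nilradical in a variety of pure dimension one half of its own. This bounds from below every irreducible component of every Spaltenstein variety of a classical group. The bound is optimal for orthogonal groups, and at special elements it equals the known upper bound. The results extend to those special pieces of exceptional groups that are induced from Levi subgroups of classical type.
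\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaltenstein varieties}
Let $G$ be a connected complex reductive group with Lie algebra $\fg$. Let $P$ be a parabolic subgroup, $\fn_P$ the nilradical of its Lie algebra, and
\[
\pi_P: T^*(G/P)=G\times_P\fn_P\to\fg
\]
the moment map. The fiber $X^P_x$ of $\pi_P$ over a nilpotent element $x$ is called a Spaltenstein variety. Writing $\cO_x$ for the orbit of $x$, one has \cite{Sp77, BM83}
\begin{equation}\label{upper}
\dim(\cO_x\cap\fn_P)\le\tfrac12\dim\cO_x,\qquad
\dim X^P_x\le\dim G/P-\tfrac12\dim\cO_x .
\end{equation}
We call $X^P_x$ \emph{Lagrangian} if all its irreducible components attain the second bound, which is half the dimension of the preimage under $\pi_P$ of a Slodowy slice at $x$. This is known to hold when
\begin{itemize}
\item[(a)] $P$ is a Borel subgroup, or $G$ is of type $A$ \cite{St74, Sp76, Sp77};
\item[(b)] $G$ is classical and all Jordan blocks of $x$ have sizes of the same parity \cite{Li20}.
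\end{itemize}
Wen and Wen \cite{WW26} prove pure dimensionality for classical $G$ when $P$ is a polarization of a minimal Richardson orbit above $x$. In general, however, $X^P_x$ has components of different dimensions. The first example is Spaltenstein's \cite[11.6]{Sp82}; see also \cite[Remark 5.6]{BH26}. This leaves two questions: what is the correct general form of (a), and how small can a component be?

\subsection{Special pieces}
Among the special nilpotent orbits of Lusztig \cite{L79} whose closure contains $x$ there is a smallest one, $\osp_x$ \cite[III]{Sp82}. The \emph{special piece} of a special orbit $\cO$ is
\[
\cS(\cO)=\{x\mid \osp_x=\cO\}.
\]
It is open in $\overline\cO$, and the special pieces partition the nilpotent cone. We say that $G$ is \emph{classical} if its simple factors are of types $A$, $B$, $C$, $D$. Our main result answers the first question for these groups.

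\begin{thrm}\label{Main-1}
Let $G$ be classical. For every special orbit $\cO$ and every parabolic subgroup $P$, all irreducible components of $\cS(\cO)\cap\fn_P$ have dimension $\frac12\dim\cO$.
\end{thrm}

So the small components of Spaltenstein varieties arise only when an equidimensional family is restricted to a non-special orbit. This gives an answer to the second question.

\begin{thrm}\label{Main-2}
Let $G$ be classical and let $x$ be any nilpotent element.
\begin{enumerate}
\item For every $P$, every irreducible component $C$ of $X^P_x$ satisfies
\[
\dim G/P-\tfrac12\dim\osp_x\ \le\ \dim C\ \le\ \dim G/P-\tfrac12\dim\cO_x .
\]
In particular $X^P_x$ is Lagrangian if $x$ is special.
\item For every $P$, the variety $X^P_x$ lies in the closure of $\pi_P^{-1}(\osp_x)$.
\item If $G$ is a special orthogonal group, there is a $P$ for which $X^P_x$ is nonempty and has the dimension given by the lower bound.
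\end{enumerate}
\end{thrm}

The elements in (b) are special, so Theorem~\ref{Main-2} contains the result of \cite{Li20} quoted there. An update in the arXiv version \cite[1.7]{Li20} asserts purity under the weaker hypothesis that no two block sizes differ by $1$. That hypothesis does not force $x$ to be special, and Section~\ref{counter} gives a counterexample to the assertion.

\subsection{Orthosymplectic chains}\label{chains}
The proof of (b) uses a contracting $\C^*$-action of weight one on the symplectic form. Spaltenstein's example rules out such an action in general. We use an induction on linear algebra data instead.

Let $U_0,\dots,U_n$ be vector spaces with nondegenerate forms that are alternately symmetric and skew-symmetric, and put $U_{n+1}=0$. Write $f^*$ for the adjoint of a linear map $f$. Fix an isotropic flag
\[
0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subset U_0,\qquad k\ge0,
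\]
and let $\fn_F$ be the space of skew-adjoint $x$ with $xF_i\subset F_{i-1}$ for $1\le i\le k$ and $xF_k^\perp\subset F_k$. Every parabolic nilradical of an orthogonal or symplectic Lie algebra has this form. Put
\[
\bM=\bigoplus_{j=1}^n\Hom(U_{j-1},U_j),
\]
\[
\Lambda=\{\phi\in\bM\mid \phi_1^*\phi_1\in\fn_F,\ \ \phi_j\phi_j^*=\phi_{j+1}^*\phi_{j+1}\ (1\le j\le n)\},
\]
where $\phi_{n+1}=0$. The relations are those of Kraft and Procesi \cite{KP82}.

\begin{thrm}\label{Main-3}
Assume that $\dim U_1$ is even and that $\dim U_{j-1}+\dim U_{j+1}$ is even for $1\le j\le n$. Then every irreducible component of $\Lambda$ has dimension at least $\frac12\dim\bM$.
\end{thrm}

Some parity condition is needed: if $n=1$, $U_0$ is symplectic, $\dim U_1=1$ and $k=0$, then $\Lambda$ is a point. In gauge theory the condition is known as the absence of Witten's anomaly. The chain attached to $x$ in \cite{KP82} need not satisfy it. It does after some orthogonal spaces are enlarged by one dimension, and this enlargement replaces $\overline{\cO}_x$ by the closure of $\osp_x$.

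The description of special pieces by such chains goes back to \cite{KP89}. Our induction is modeled on Lusztig's induction for nilpotent varieties of quivers \cite[\S12]{L91}. The new feature is that we remove only isotropic subspaces, which preserves all parities.

\subsection{Other reductive groups}
Lusztig--Spaltenstein induction takes special orbits to special orbits \cite{LS79, L79}. It also preserves the purity property of Theorem~\ref{Main-1}.

\begin{thrm}\label{Main-4}
Let $G$ be any connected reductive group. Let $\cO$ be induced from a special orbit $\cO_L$ of a Levi subgroup $L$, and suppose that the conclusion of Theorem~\ref{Main-1} holds for $\cO_L$ and all parabolic subgroups of $L$. Then it holds for $\cO$ and all parabolic subgroups of $G$, and Theorem~\ref{Main-2}(1),(2) hold for all $x\in\cS(\cO)$.
\end{thrm}

The hypothesis is satisfied if $L$ is classical or if $\cO_L=0$. Thus the theorem covers every Richardson orbit, and hence every even nilpotent element, of every exceptional group.

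Two things are not proved here. We do not treat the nonzero special orbits of exceptional groups that are not induced from a special orbit of a proper Levi subgroup, such as $2A_1$ in $E_8$. By Theorem~\ref{Main-4} these are the only obstacle to Theorem~\ref{Main-1} in all types. Nor do we decide, for each non-special $x$ and each $P$, whether $X^P_x$ is pure dimensional.

\subsection{Layout of the paper}
Section~\ref{pre} describes special pieces by ranks and by chains. Section~\ref{induction} proves Theorems~\ref{Main-1} and~\ref{Main-3} and Theorem~\ref{Main-2}(1),(2). Section~\ref{other} proves Theorem~\ref{Main-4}. Section~\ref{Example} contains examples and the proof of Theorem~\ref{Main-2}(3).

\section{Preliminaries on special pieces}\label{pre}

\subsection{Forms}
A form has sign $\ve$ if $(u,v)=\ve(v,u)$. The isometry group $G(U)$ of a space of dimension $u$ and sign $\ve$ has dimension $u(u-\ve)/2$. The variety $\Gr_p(U)$ of isotropic $p$-dimensional subspaces is homogeneous under $G(U)$, and
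\begin{equation}\label{grass}
\dim\Gr_p(U)=p(u-2p)+p(p-\ve)/2 .
\end{equation}
The adjoint of $f:U\to E$ is defined by $(fu,e)=(u,f^*e)$. If $U$ and $E$ have opposite signs, then $f^{**}=-f$, and $f^*f$ and $ff^*$ are skew-adjoint. The image of $f$ is isotropic if and only if $f^*f=0$.

For an isotropic subspace $I\subset U$ we can write $U=I\oplus U'\oplus I^\vee$, where $I^\vee$ is isotropic and dual to $I$, and $U'=(I\oplus I^\vee)^\perp$. Let $f'=f|_{U'}$. If $f(I)=0$, then $f^*$ takes values in $I\oplus U'$, and its $U'$-component is $f'^*$. Hence
\begin{equation}\label{split}
f(I)=0\quad\Longrightarrow\quad ff^*=f'f'^*.
\end{equation}

We shall often use that for a morphism $f:Y\to X$ and a point $y\in Y$,
\begin{equation}\label{fiber}
\dim_yY\le\dim_{f(y)}X+\dim_yf^{-1}(f(y)).
\end{equation}

\subsection{Ranks}\label{ranks}
Let $V$ have dimension $N$ and sign $\ve$, and put $\ve_j=(-1)^j\ve$. Call an index $j\geq 0$ \emph{orthogonal} if $\ve_j=1$ and \emph{symplectic} otherwise. Let $x$ be a skew-adjoint nilpotent endomorphism of $V$, and put $r_j=r_j(x)=\rk x^j$. The number of Jordan blocks of size $j\ge1$ is
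\[
w_j=r_{j-1}-2r_j+r_{j+1}.
\]
We recall the following facts from \cite[Ch.~5, 6]{CM93}.
\begin{itemize}
\item The $G(V)$-orbits correspond to the partitions of $N$ with $w_j$ even for all orthogonal $j\ge1$.
\item $y\in\overline{\cO}_x$ if and only if $r_j(y)\le r_j(x)$ for all $j$.
\item $x$ is special if and only if $r_j\equiv N\pmod2$ for all orthogonal $j\ge1$ with $w_j>0$.
\end{itemize}
The last criterion is usually stated for the number of blocks of size at least $j$, which has the same parity as $r_j$; see \cite[1.3.1]{JLSY26}. The usual formula for the dimension of an orbit can be written
\begin{equation}\label{D}
\dim\cO_x=D(r),\qquad D(r):=\sum_{j\ge1}\bigl(r_{j-1}r_j-r_j(r_j-\ve_j)\bigr).
\end{equation}
Define the \emph{rounded ranks} of $x$ by
\[
u_j(x)=\begin{cases} r_j+1&\text{if $j$ is orthogonal and $r_j\not\equiv N\pmod 2$},\\ r_j&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{round}
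Let $u_j=u_j(x)$.
\begin{enumerate}
\item The elements of $\osp_x$ have the same rounded ranks as $x$.
\item If $y$ is skew-adjoint and nilpotent with $r_j(y)\le u_j$ for all $j$, then $y$ lies in the closure of $\osp_x$.
\item $\dim\osp_x=D(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each orthogonal $j$ with $w_j>0$ and $r_j\not\equiv N$, replace two blocks of size $j$ by blocks of sizes $j+1$ and $j-1$. This raises $r_j$ by one and changes no other rank. The resulting element $s$ is special and has the same rounded ranks as $x$.

Let $z$ be special with $x\in\overline\cO_z$, and let $j$ be one of the modified indices. If $r_j(z)=r_j(x)$, then $w_j(z)\ge w_j(x)>0$ and $r_j(z)\not\equiv N$, which is impossible. Hence $r_j(z)\ge r_j(s)$ for all $j$. So $\cO_s=\osp_x$, which proves (1).

Since $s$ is special, $u_j\ne r_j(s)$ happens only at orthogonal indices with $w_j(s)=0$. No two orthogonal indices are adjacent. If $r_j(y)>r_j(s)$ in (2), then $r_j(y)=u_j=r_j(s)+1$, and $w_j(y)\le w_j(s)-2<0$, which is absurd. This proves (2). Finally, raising $r_j$ by one at an orthogonal index adds $w_j$ to $D(r)$. So $D(u)=D(r(s))$, which is (3).
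\end{proof}

It is harmless to use $\mathrm O(V)$ in place of $\mathrm{SO}(V)$. The orbits and the pieces differ only for very even partitions. By the proof above, a very even $\mathrm O(V)$-orbit is a whole special piece, and its two $\mathrm{SO}(V)$-orbits are open and closed in it.

\subsection{The chain of a special piece}\label{chain}
Fix a special orbit $\cO$. By Lemma~\ref{round}(1), all elements of $\cS(\cO)$ have the same rounded ranks $u_j$. Choose an orthogonal index $n\geq 1$ such that $x^n=0$ for $x\in \cO$. Let $U_0=V$, and for $1\le j\le n$ let $U_j$ have dimension $u_j$ and sign $\ve_j$.

These spaces satisfy the hypothesis of Theorem~\ref{Main-3}. Indeed, the symplectic ones have even dimension, the orthogonal ones have dimension congruent to $N$, the last one is orthogonal, and $N$ is even if $U_1$ is orthogonal.

Let $Z\subset\bM$ be defined by the relations $\phi_j\phi_j^*=\phi_{j+1}^*\phi_{j+1}$ for $1\le j\le n$. Put $\theta(\phi)=\phi_1^*\phi_1$ and $K=\prod_{j=1}^nG(U_j)$. Lemma~\ref{round}(3) says that
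\begin{equation}\label{count}
\dim\bM-2\dim K=\dim\cO .
\end{equation}

\begin{lem}\label{cover}
We have $\theta(Z)\subset\overline\cO$. For $x\in\cS(\cO)$, the fiber of $\theta:Z\to\overline\cO$ over $x$ is a single $K$-orbit.
\end{lem}

\begin{proof}
Let $\phi\in Z$, $x=\theta(\phi)$ and $a_j=\phi_j\cdots\phi_1$. By induction on $j$, the relations give
\[
\phi_{j+1}^*a_{j+1}=a_jx,\qquad a_j^*a_j=x^j\qquad(0\le j\le n).
\]
Thus $x^{n+1}=0$ and $r_j(x)\le u_j$ for all $j$. By Lemma~\ref{round}(2), $x\in\overline\cO$.

Now fix $x\in\cS(\cO)$. The space $A_j=V/\ker x^j$ carries the nondegenerate form $(v,x^jv')$ of sign $\ve_j$. The adjoint of the projection $A_{j-1}\to A_j$ is induced by $x$, so these projections satisfy the relations. Whenever $u_j=r_j+1$, add to $A_j$ an orthogonal line on which all maps vanish. This gives a point of $Z$ over $x$.

Conversely, let $\phi\in Z$ lie over $x$. If $a_j$ is surjective, then $r_j=u_j=\rk a_j$. Otherwise $\rk a_j\le u_j-1\le r_j\le\rk a_j$. In both cases $\rk a_j=r_j$, so $a_j$ induces an isometry of $A_j$ onto a nondegenerate subspace of $U_j$. These subspaces are stable under all $\phi_j$ and $\phi_j^*$, and hence so are their orthogonal complements. The complements vanish at symplectic indices, so $\phi$ is zero on all of them. Therefore $\phi$ is $K$-conjugate to the point constructed above.
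\end{proof}

\section{Isotropic reduction}\label{induction}

\subsection{Reduction at one vertex}\label{vertex}
We return to the setting of Section~\ref{chains}. For $1\le j\le n$, let $E_j$ be the orthogonal direct sum $U_{j-1}\oplus U_{j+1}$, and put
\[
\psi_j=(\phi_j^*,\phi_{j+1}):U_j\to E_j .
\]
Then $\psi_j^*\psi_j=\phi_{j+1}^*\phi_{j+1}-\phi_j\phi_j^*$, and the diagonal blocks of $\psi_j\psi_j^*$ are $-\phi_j^*\phi_j$ and $\phi_{j+1}\phi_{j+1}^*$. So the relation at $j$ says that $\im\psi_j$ is isotropic. All other equations of $\Lambda$ involve $\psi_j$ only through $\psi_j\psi_j^*$.

Fix $j$ and $p\ge1$. Let $\bM'$ and $\Lambda'$ be attached to the chain in which $U_j$ is replaced by a space $U_j'$ of the same sign and of dimension $\dim U_j-2p$. Then
\begin{equation}\label{drop}
\tfrac12\dim\bM=\tfrac12\dim\bM'+p\dim E_j .
\end{equation}
Consider the variety
\[
\Lambda^p=\{(I,\phi)\in\Gr_p(U_j)\times\Lambda\mid \psi_j(I)=0\}.
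\]
It is a homogeneous bundle over $\Gr_p(U_j)$. Write $U_j=I\oplus U_j'\oplus I^\vee$, and let $\psi_j'$ and $\alpha$ be the restrictions of $\psi_j$ to $U_j'$ and $I^\vee$. By \eqref{split}, the fiber over $I$ is
\begin{equation}\label{overI}
\{(\phi',\alpha)\in\Lambda'\times\Hom(I^\vee,E_j)\mid \im\alpha\perp\im\psi_j',\ \ \im\alpha\text{ isotropic}\}.
\end{equation}

\begin{lem}\label{generic}
Assume that $\dim E_j$ is even. Let $\phi$ lie on a unique irreducible component $C$ of $\Lambda$, and suppose that $\rk\psi_j$ takes its maximum over $C$ at $\phi$. Put $N_j=\ker\psi_j$. If $N_j$ contains an isotropic vector $\beta\notin N_j^\perp$, then $\im\psi_j$ is Lagrangian in $E_j$.
\end{lem}

\begin{proof}
Suppose not. Then $(\im\psi_j)^\perp/\im\psi_j$ is nonzero and has even dimension. So there is an isotropic vector $\nu\in(\im\psi_j)^\perp$ outside $\im\psi_j$. Define $\chi:U_j\to E_j$ by $\chi(v)=(\beta,v)\nu$.

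The image of $\chi^*$ is $\C\beta$, which is killed by both $\psi_j$ and $\chi$. Hence $\psi_j\chi^*$, $\chi\psi_j^*$ and $\chi\chi^*$ all vanish, and
\[
(\psi_j+t\chi)(\psi_j+t\chi)^*=\psi_j\psi_j^*\qquad(t\in\C).
\]
The image of $\psi_j+t\chi$ lies in the isotropic space $\im\psi_j+\C\nu$. So replacing $\psi_j$ by $\psi_j+t\chi$ gives a line in $\Lambda$ through $\phi$, and this line lies in $C$. For $t\ne0$ the kernel of $\psi_j+t\chi$ is $N_j\cap\beta^\perp\subsetneq N_j$. This contradicts the maximality of the rank.
\end{proof}

\begin{lem}\label{terminal}
Let $\phi\in\Lambda$, and suppose that no $\ker\psi_j$, $1\le j\le n$, contains a nonzero isotropic vector. Then $\ker(\phi_i^*\phi_i)=\ker\phi_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\phi_i^*\phi_iv=0$, and put $v_j=\phi_j\cdots\phi_iv$ for $j\ge i$. We have $\phi_i^*v_i=0$, and
\[
\phi_{j+1}^*v_{j+1}=\phi_{j+1}^*\phi_{j+1}v_j=\phi_j\phi_j^*v_j .
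\]
So $\phi_j^*v_j=0$ for all $j\ge i$. If $v_i\neq0$, the last nonzero $v_j$ lies in $\ker\psi_j$. It also lies in $\im\phi_j\cap\ker\phi_j^*$, so it is isotropic. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{Main-3}}
We use induction on $\sum_j\dim U_j$. Each reduction below lowers one dimension by an even number, so it preserves the hypothesis.

Let $C$ be an irreducible component of $\Lambda$. Choose $\phi\in C$ lying on no other component, at which each $\psi_j$ has maximal rank. We must show that $\dim_\phi\Lambda\ge\frac12\dim\bM$. Put $N_j=\ker\psi_j$ for $1\le j\le n$. One of the following four cases occurs.

\smallskip
\emph{Case 1: some $N_j$ contains an isotropic vector $\beta\notin N_j^\perp$.}
By Lemma~\ref{generic}, $\im\psi_j$ is Lagrangian, say of dimension $l$. Choose an isotropic $\beta'\in N_j$ with $(\beta,\beta')=1$, and take $p=1$, $I=\C\beta$, $I^\vee=\C\beta'$. Then $\im\psi_j'=\im\psi_j$.

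The condition that $\im\psi_j'$ be Lagrangian is open in $\Lambda'$. Over this open set, the conditions in \eqref{overI} say only that $\im\alpha\subset\im\psi'_j$, so \eqref{overI} is a vector bundle of rank $l$. By induction,
\[
\dim_{(I,\phi)}\Lambda^1\ \ge\ \dim\Gr_1(U_j)+\tfrac12\dim\bM'+l .
\]
The fiber of $\Lambda^1\to\Lambda$ over $\phi$ consists of the isotropic lines in $N_j$. The subspace $N_j$ has codimension $l$ in $U_j$, and the form is not zero on it. So this fiber has dimension $\dim\Gr_1(U_j)-l$. By \eqref{fiber} and \eqref{drop},
\[
\dim_\phi\Lambda\ge\tfrac12\dim\bM'+2l=\tfrac12\dim\bM .
\]

\smallskip
\emph{Case 2: for some $j$, the radical $I=N_j\cap N_j^\perp$ is nonzero and contains all isotropic vectors of $N_j$.}
Take $p=\dim I$. The form on $E_j$ has sign opposite to the sign $\ve_j$ of $U_j$. So the conditions in \eqref{overI} amount to
\[
p\dim U_j'+p(p-\ve_j)/2
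\]
equations. By \eqref{grass}, this number is $\dim\Gr_p(U_j)$. By induction and \eqref{drop}, every component of $\Lambda^p$ therefore has dimension at least $\frac12\dim\bM'+p\dim E_j=\frac12\dim\bM$.

The only isotropic $p$-dimensional subspace of $N_j$ is $I$. So the fiber of $\Lambda^p\to\Lambda$ over $\phi$ is one point, and \eqref{fiber} gives the claim.

\smallskip
\emph{Case 3: no $N_j$ contains a nonzero isotropic vector, and $k\ge1$.}
We have $\phi_1^*\phi_1F_1=0$, so $\phi_1F_1=0$ by Lemma~\ref{terminal}. Write $U_0=F_1\oplus U_0'\oplus F_1^\vee$, and let $F'$ be the induced flag in $U_0'\cong F_1^\perp/F_1$. Let $\bM'$ and $\Lambda'$ now be attached to the chain $U_0',U_1,\dots,U_n$ and the flag $F'$.

Let $f:U_0\to U_1$ kill $F_1$, and let $f'$ be its restriction to $U_0'$. Then $ff^*=f'f'^*$ by \eqref{split}. Moreover $f^*f$ kills $F_1$ and induces $f'^*f'$ on $F_1^\perp/F_1$. Hence $f^*f\in\fn_F$ if and only if $f'^*f'\in\fn_{F'}$.

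Thus the closed subvariety of $\Lambda$ on which $\phi_1$ kills $F_1$ is isomorphic to $\Lambda'\times\Hom(F_1^\vee,U_1)$. It contains $\phi$. By induction, its components have dimension at least
\[
\tfrac12\dim\bM'+\dim F_1\dim U_1=\tfrac12\dim\bM .
\]

\smallskip
\emph{Case 4: no $N_j$ contains a nonzero isotropic vector, and $k=0$.}
Here $\fn_F=0$, so $\phi_1=0$ by Lemma~\ref{terminal}. Then $\phi_2^*\phi_2=\phi_1\phi_1^*=0$, so $\phi_2=0$, and in the same way $\phi=0$. Hence $N_j=U_j$ for all $j\geq1$.

It follows that, for $j\ge 1$, the symplectic $U_j$ are zero and the orthogonal $U_j$ have dimension at most one. Since $\dim U_1$ is even, $U_1=0$. Therefore $\bM=0$ and there is nothing to prove. \qed

\subsection{The proof of Theorem~\ref{Main-1}}
The statement depends only on the Lie algebra and is compatible with products. In type $A$ every orbit is special, and the statement is (a). So we may assume that $\fg$ is orthogonal or symplectic and that $\fn_P=\fn_F$.

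Take the chain of Section~\ref{chain}, so that $\Lambda=Z\cap\theta^{-1}(\fn_P)$. By Lemma~\ref{cover}, $\theta$ maps $\Lambda$ into $\overline\cO\cap\fn_P$. By the same lemma, each $x\in\cS(\cO)\cap\fn_P$ has a preimage $\phi\in\Lambda$, and the fiber over $x$ has dimension at most $\dim K$. Theorem~\ref{Main-3}, \eqref{fiber} and \eqref{count} give
\[
\dim_x(\overline\cO\cap\fn_P)\ \ge\ \tfrac12\dim\bM-\dim K=\tfrac12\dim\cO .
\]
The piece $\cS(\cO)$ is open in $\overline\cO$, and the reverse inequality follows from \eqref{upper}. \qed

\subsection{The proof of Theorem~\ref{Main-2}(1),(2)}\label{deduce}
Let $\cO=\osp_x$. By Theorem~\ref{Main-1}, every component of
\[
\pi_P^{-1}(\cS(\cO))=G\times_P(\cS(\cO)\cap\fn_P)
\]
has dimension $\dim G/P+\frac12\dim\cO$. This variety maps to $\cS(\cO)$, which has dimension $\dim\cO$. So \eqref{fiber} gives the lower bound in (1). The upper bound is \eqref{upper}.

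By \eqref{upper} again, each orbit of $\cS(\cO)$ other than $\cO$ meets $\fn_P$ in dimension less than $\frac12\dim\cO$. Hence $\cO\cap\fn_P$ is dense in $\cS(\cO)\cap\fn_P$, which gives (2). \qed

\section{Induced special pieces}\label{other}

In this section $G$ is any connected reductive group, $W$ is its Weyl group, and $B\subset P$ is a Borel subgroup. An \emph{orbital variety} of $\cO_x$ is the closure of an irreducible component of $\cO_x\cap\fn_B$. All of them have dimension $\frac12\dim\cO_x$ \cite{Sp77}.

\subsection{Characteristic cycles}
The variety $\pi_B^{-1}(\fn_P)$ is the union of the conormal bundles to the $P$-orbits on $G/B$. Let $\mathsf H$ be the rational vector space spanned by its irreducible components. The characteristic cycles $\mathrm{CC}(\mathcal L)$ of the simple $\mathcal D$-modules $\mathcal L$ attached to the $P$-orbits form a second basis of $\mathsf H$, by triangularity.

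The group $W$ acts on $\mathsf H$ by Springer's construction, and on the second basis this action is given by coherent continuation \cite{KT84, T88}. Let $\rho_x$ be the Springer representation attached to $\cO_x$ and the trivial local system. We use four known facts.
\begin{itemize}
\item[(W1)] Let $Y\subset\fn_P$ be an orbital variety of $\cO_x$. The components that $\pi_B$ maps into $Y$ span a submodule $\mathsf H_Y$. Those not mapped onto $Y$ span a submodule $\mathsf H'_Y$ of it. The quotient is the space of invariants of a subgroup of the component group of $x$ in the top homology of $X^B_x$, so it contains $\rho_x$ \cite{BB85, T88}.
\item[(W2)] For each $\mathcal L$ there is a special orbit $\cO_{\mathcal L}$ such that the image under $\pi_B$ of the support of $\mathrm{CC}(\mathcal L)$ is a union of orbital varieties of $\cO_{\mathcal L}$. This image is the associated variety of a simple highest weight module \cite{J84, BB85, BV82, BV83}.
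\item[(W3)] The cycles $\mathrm{CC}(\mathcal L)$ with $\dim\cO_{\mathcal L}\le e$ span a submodule $\mathsf H_e$. Every constituent of $\mathsf H_e/\mathsf H_{e-1}$ lies in the family of a special orbit of dimension $e$ \cite{BV82, BV83}.
\item[(W4)] The representation $\rho_x$ lies in the family of $\osp_x$ \cite[Theorem 0.2]{L97}.
\end{itemize}

\begin{lem}\label{lift}
Every orbital variety $Y\subset\fn_P$ of $\cO_x$ lies in the closure of $\osp_x\cap\fn_P$.
\end{lem}

\begin{proof}
By (W1), the $\rho_x$-isotypic part of $\mathsf H_Y$ contains a cycle $z\notin\mathsf H_Y'$. By (W3) and (W4), $z\in\mathsf H_e$ with $e=\dim\osp_x$. So there is an $\mathcal L$ with $\dim\cO_{\mathcal L}\le e$ such that a component of $\mathrm{CC}(\mathcal L)$ maps onto $Y$.

By (W2), $Y$ lies in the closure of $\cO_{\mathcal L}\cap\fn_P$. The orbit $\cO_{\mathcal L}$ is special and its closure contains $x$, so its closure contains $\osp_x$. Comparing dimensions gives $\cO_{\mathcal L}=\osp_x$.
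\end{proof}

\subsection{The proof of Theorem~\ref{Main-4}}
Let $Q$ be a parabolic subgroup with Levi factor $L$, and put $\fu=\fn_Q$. By \cite{LS79},
\[
\overline\cO=G\cdot(\overline{\cO}_L+\fu),\qquad\dim\cO=\dim\cO_L+2\dim\fu .
\]
Let $Y$ be an irreducible component of $\overline\cO\cap\fn_P$ that meets $\cS(\cO)$. Choose $x\in Y\cap\cS(\cO)$ lying on no other component and such that $\cO_x\cap Y$ is dense in $Y$. Consider the Steinberg-type variety
\[
T=\{(gQ,y)\mid y\in\fn_P\cap g\cdot(\overline\cO_L+\fu)\},
\]
which maps onto $\overline\cO\cap\fn_P$. After conjugating $Q$ and $L$, we may assume that $(Q,x)\in T$ and that $L$ contains a maximal torus of $P$.

The projection $x_L$ of $x$ to $\mathrm{Lie}(L)$ lies in $\cS(\cO_L)$. Otherwise it would lie in the closure of a smaller special orbit of $L$. Then $x$ would lie in the closure of the induced orbit, which is special and smaller than $\cO$.

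The part of $T$ over the $P$-orbit of $Q$ is a bundle over $P/(P\cap Q)$ with fiber
\[
(\overline\cO_L\cap\fn_{P\cap L})\times(\fn_P\cap\fu).
\]
Counting roots gives $\dim P/(P\cap Q)+\dim(\fn_P\cap\fu)=\dim\fu$. The hypothesis on $\cO_L$, applied at $x_L$, now shows that
\[
\dim_{(Q,x)}T\ \ge\ \tfrac12\dim\cO_L+\dim\fu=\tfrac12\dim\cO .
\]

On the other hand, for every nilpotent orbit $\cO'$ of $L$, Lusztig's estimate \cite[Proposition 1.2]{L84} states that
\[
\dim\{gQ\mid x\in g\cdot(\cO'+\fu)\}\le\dim\fu+\tfrac12(\dim\cO'-\dim\cO_x).
\]
So the fiber of $T$ over $x$ has dimension at most $\frac12(\dim\cO-\dim\cO_x)$. By \eqref{fiber}, $\dim Y\ge\frac12\dim\cO_x$. Hence $Y$ is an orbital variety of $\cO_x$.

By Lemma~\ref{lift}, $Y$ lies in the closure of $\cO\cap\fn_P$. Since $Y$ is a component of $\overline\cO\cap\fn_P$, this forces $\cO_x=\cO$. Thus $\dim Y=\frac12\dim\cO$. The remaining assertions follow as in Section~\ref{deduce}. \qed

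\section{Examples}\label{Example}

\subsection{Spaltenstein's example}
Let $G=\mathrm{SO}_8$, let $x$ have Jordan type $(3,2,2,1)$, and let $P$ stabilize isotropic subspaces of dimensions $2$ and $3$. Then $\dim G/P=11$ and $\dim\cO_x=16$. The orbit $\osp_x$ has type $(3,3,1,1)$ and dimension $18$.

Theorem~\ref{Main-2} allows components of dimensions $2$ and $3$ only, and both occur \cite[11.6]{Sp82}. By Theorem~\ref{Main-2}(2), both are contained in limits of the Lagrangian Spaltenstein varieties of type $(3,3,1,1)$.

\subsection{A non-special element without consecutive block sizes}\label{counter}
Let $G=\mathrm{SO}_{11}$, let $x$ have Jordan type $(4,4,1,1,1)$, and let $G/P$ consist of the isotropic flags $F_1\subset F_2\subset F_3$ of dimensions $1$, $3$, $5$. The space $\ker x$ has dimension $5$, and its radical is the plane $R=\ker x\cap\im x$.

If $F_1\not\subset R$, then $x$ has type $(4,4,1)$ on $F_1^\perp/F_1$. The kernel of this operator contains only one isotropic plane, so $F_2$ is determined. The type on $F_2^\perp/F_2$ is $(2,2,1)$, and $F_3$ is determined in the same way. Hence $X^P_x$ has a nonempty open subset of dimension $3$, parametrized by the isotropic lines of $\ker x$ outside $R$.

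If $F_1\subset R$, the type on $F_1^\perp/F_1$ is $(3,3,1,1,1)$. Let $F_2/F_1$ be the intersection of the kernel and the image of this operator. Then $x$ vanishes on the $5$-dimensional space $F_2^\perp/F_2$, and $F_3/F_2$ can be any isotropic plane in it. This gives a subvariety of dimension $1+3=4$.

So $X^P_x$ is not pure dimensional, although no two block sizes differ by $1$. This contradicts assertion (c$'$) of \cite[1.7]{Li20}. The proof given there needs all block sizes to have the same parity, and case (b) is not affected. Here $\dim G/P=23$, $\dim\cO_x=38$ and $\dim\osp_x=40$, so both bounds of Theorem~\ref{Main-2} are again attained.

\subsection{The proof of Theorem~\ref{Main-2}(3)}
Let $V$ be orthogonal of dimension $N$, and use the notation of Section~\ref{ranks}. We construct, by induction on $N$, a type of isotropic flag such that the flags $F$ of this type with $x\in\fn_F$ form a nonempty variety of pure codimension $\frac12D(u)$ in the flag variety. By Lemma~\ref{round}(3), this suffices. If $x=0$, take the trivial flag.

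Otherwise let $d$ be the largest dimension of an isotropic subspace of $\ker x$, and require $\dim F_1=d$. Every such $F_1\subset\ker x$ contains the radical $\ker x\cap\im x$. So the choices of $F_1$ form the variety of maximal isotropic subspaces of a $w_1$-dimensional orthogonal space. This variety has dimension $t(t-1)/2$, where $t=\lceil w_1/2\rceil$.

For every choice, the Jordan type of the operator induced on $F_1^\perp/F_1$ is obtained from that of $x$ by deleting the parts $1$ in pairs and subtracting $2$ from the larger parts. Its rounded ranks are $u_j'=u_{j+2}$. In particular $d=(N-u_2)/2$ and $t=d+u_2-u_1$. Continue the flag by induction. By \eqref{grass}, twice the codimension contributed by the first step is
\begin{align*}
2du_2+d(d-1)-t(t-1)&=Nu_1+u_1u_2-u_1(u_1+1)-u_2(u_2-1)\\
&=D(u)-D(u').
\end{align*}
The total codimension is therefore $\frac12D(u)$. Take for $P$ the stabilizer of one of the flags obtained. \qed

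\begin{thebibliography}{JLSY26}\frenchspacing

\bibitem[BV82]{BV82} D. Barbasch and D. Vogan, {\em Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. {\bf 259} (1982), 153--199.

\bibitem[BV83]{BV83} D. Barbasch and D. Vogan, {\em Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra {\bf 80} (1983), 350--382.

\bibitem[BH26]{BH26} P. Boixeda Alvarez and D. K. Hoang, {\em Affine Springer fibers and Slodowy varieties}, arXiv:2611.15962.

\bibitem[BB85]{BB85} W. Borho and J.-L. Brylinski, {\em Differential operators on homogeneous spaces III}, Invent. Math. {\bf 80} (1985), 1--68.

\bibitem[BM83]{BM83} W. Borho and R. MacPherson, {\em Partial resolutions of nilpotent varieties}, Ast\'erisque {\bf 101--102} (1983), 23--74.

\bibitem[CM93]{CM93} D. Collingwood and W. McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

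\bibitem[J84]{J84} A. Joseph, {\em On the variety of a highest weight module}, J. Algebra {\bf 88} (1984), 238--278.

\bibitem[JLSY26]{JLSY26} D. Juteau, P. Levy, E. Sommers and S. Yu, {\em Lusztig's special pieces conjecture}, arXiv:2607.15406.

\bibitem[KT84]{KT84} M. Kashiwara and T. Tanisaki, {\em The characteristic cycles of holonomic systems on a flag manifold related to the Weyl group algebra}, Invent. Math. {\bf 77} (1984), 185--198.

\bibitem[KP82]{KP82} H. Kraft and C. Procesi, {\em On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. {\bf 57} (1982), 539--602.

\bibitem[KP89]{KP89} H. Kraft and C. Procesi, {\em A special decomposition of the nilpotent cone of a classical Lie algebra}, Ast\'erisque {\bf 173--174} (1989), 271--279.

\bibitem[Li20]{Li20} Y. Li, {\em Spaltenstein varieties of pure dimension}, Proc. Amer. Math. Soc. {\bf 148} (2020), 133--144; updated version arXiv:1901.00385.

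\bibitem[L79]{L79} G. Lusztig, {\em A class of irreducible representations of a Weyl group}, Indag. Math. {\bf 41} (1979), 323--335.

\bibitem[L84]{L84} G. Lusztig, {\em Intersection cohomology complexes on a reductive group}, Invent. Math. {\bf 75} (1984), 205--272.

\bibitem[L91]{L91} G. Lusztig, {\em Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

\bibitem[L97]{L97} G. Lusztig, {\em Notes on unipotent classes}, Asian J. Math. {\bf 1} (1997), 194--207.

\bibitem[LS79]{LS79} G. Lusztig and N. Spaltenstein, {\em Induced unipotent classes}, J. London Math. Soc. {\bf 19} (1979), 41--52.

\bibitem[Sp76]{Sp76} N. Spaltenstein, {\em The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. {\bf 38} (1976), 452--456.

\bibitem[Sp77]{Sp77} N. Spaltenstein, {\em On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology {\bf 16} (1977), 203--204.

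\bibitem[Sp82]{Sp82} N. Spaltenstein, {\em Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. {\bf 946}, Springer, 1982.

\bibitem[St74]{St74} R. Steinberg, {\em Conjugacy classes in algebraic groups}, Lecture Notes in Math. {\bf 366}, Springer, 1974.

\bibitem[T88]{T88} T. Tanisaki, {\em Characteristic varieties of highest weight modules and primitive quotients}, Adv. Stud. Pure Math. {\bf 14} (1988), 1--30.

\bibitem[WW26]{WW26} X. Wen and Y. Wen, {\em Spaltenstein varieties associated with pseudo-polarizations}, arXiv:2602.08637.

\end{thebibliography}
\end{document}
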